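# Combining samplings in the presence of algebraicity: an exact criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodirsky and Greiner proved that polynomial equality-matching samplings of two theories can be combined if neither theory has pp-algebraicity. We weaken this hypothesis on both theories while keeping deterministic polynomial-time computability. One theory may have bounded unary algebraicity, and the other may have boundedly many constants. We then prove that neither new hypothesis can be weakened. No completeness or ω-categoricity is assumed.

## 1. Known and new results

Signatures are finite and relational, and structures are nonempty. Theories are consistent and have only infinite models; the latter is automatic under the hypothesis of Bodirsky and Greiner. In a union of theories the signatures are always disjoint, after renaming if necessary.

### Previous work

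A *sampling* for a theory $T$ is a sequence $(L_n)$ of finite sets of finite structures with the following property: a conjunction of atoms in at most $n$ variables is satisfiable in a model of $T$ if and only if it is satisfiable in a member of $L_n$. The sampling is *equality-matching* (e.m.) if this remains true when disequalities are allowed. It is *polynomial* if $|L_n|=\sum_{B\in L_n}|B|$ is polynomially bounded.

A structure has *no pp-algebraicity* if every set of elements defined by a primitive positive (pp) formula with parameters is infinite or contained in the set of parameters.

Samplings were introduced for structures in [5]. Bodirsky and Greiner [3] extended them to theories, to obtain tractable combinations not covered by Nelson and Oppen [7]. Their main theorem is the following.

> **Theorem** ([3, Theorem 3.8]). Suppose no model of $T_1$ or $T_2$ has pp-algebraicity, and let $(O_n)$, $(P_n)$ be e.m. samplings for them. Then $T_1\cup T_2$ has an e.m. sampling of size $|O_n||P_n|$. It is computable in polynomial time if $(O_n)$ and $(P_n)$ are.

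They show that the hypothesis cannot simply be dropped, even on one side (Example 3.11). They also treat two special cases with algebraicity: a partner theory definable from equality (Proposition 3.10), and two perfect matchings (Example 3.12).

I know of no later strengthening of this theorem, although I could not search the literature. The later work I know addresses other questions, such as the complexity of combinations of temporal CSPs [4] and the limits of combination theorems for decidability [10].

### The new hypothesis

Write $A\hookrightarrow B$ if there is an injective homomorphism from $A$ to $B$. Let $\mathcal C(T)$ be the class of finite $A$ such that $A\hookrightarrow M$ for some model $M$ of $T$.

A *$(c,d)$-frame* on a finite structure $A$, where $c\ge0$ and $d\ge1$, consists of

- a set $A_0\subseteq A$ of at most $c$ *constants*, and
- a preorder $\preceq$ on $A\setminus A_0$ with $|\{b:b\preceq a\}|\le d$ for every $a$.

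Let $\mathcal Q$ be the set of equivalence classes of the preorder. Let ${\downarrow}a\subseteq\mathcal Q$ be the set of classes at or below $a$, with ${\downarrow}a=\emptyset$ for $a\in A_0$. The *blow-up* $A[t]$ has domain
$$\{(a,u): a\in A,\ u\in[t]^{{\downarrow}a}\}.$$
Its relations are the smallest ones for which all the maps
$$\iota_w(a)=(a,w|_{{\downarrow}a}),\qquad w\in[t]^{\mathcal Q},$$
are homomorphisms $A\to A[t]$. Thus each class is copied $t$ times, together with everything above it. Note that $|A[t]|\le |A|t^d$.

**Definition.** A frame is *good* for $T$ if $A[t]\in\mathcal C(T)$ for all $t$. The theory $T$ is *$(c,d)$-replicable* if every $A\in\mathcal C(T)$ has a good $(c,d)$-frame. It is *replicable* if this holds for some $c,d$, and *simply replicable* if it holds for some $c$ with $d=1$.

Theories without pp-algebraicity are $(0,1)$-replicable (Lemma 1). Every ω-categorical theory with unary algebraic closure is replicable (Lemma 3).

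### Results

**Theorem A.** *Let $T_1$ be replicable and $T_2$ simply replicable. If both have polynomial e.m. samplings, then so does $T_1\cup T_2$. If the given samplings are computable in polynomial time, so is the new one.*

The algorithm uses the two samplers as black boxes and never computes a frame.

Let $\mathsf S$ be the class of theories with a polynomial e.m. sampling. Let $\mathsf{BG}\subseteq\mathsf R_1\subseteq\mathsf R$ consist of the members of $\mathsf S$ that are, respectively, without pp-algebraicity, simply replicable, and replicable. Both inclusions are strict (Section 2).

The converse uses one test theory. Let $T_\star$ be the theory of $\mathbb N\times\mathbb N$ with the relations
$$\mathrm{Zero}=\{0\}\times\mathbb N,\qquad \mathrm{Up}=\{((i,x),(i+1,y)):i,x,y\in\mathbb N\},\qquad \mathrm{Ne}=\{(u,v):u\ne v\}.$$

**Theorem B.** *For $T_1,\dots,T_k\in\mathsf S$ the following are equivalent.*

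*(a) $T_1\cup\dots\cup T_k\cup T'\in\mathsf S$ for every $T'\in\mathsf{BG}$.*

*(b) $T_1\cup\dots\cup T_k\cup T_\star$ has a polynomial sampling, not necessarily e.m.*

*(c) All $T_i$ are replicable, and all but at most one are simply replicable.*

**Corollary C (optimality).** *Let $T\in\mathsf S$.*

1. *$T\cup T'\in\mathsf S$ for all $T'\in\mathsf{BG}$ if and only if $T\in\mathsf R$.*
2. *$T\cup T'\in\mathsf S$ for all $T'\in\mathsf R$ if and only if $T\in\mathsf R_1$.*
3. *$\mathsf R_1$ is the largest subclass of $\mathsf S$ that contains $\mathsf{BG}$ and is closed under renaming and unions.*

Optimality here concerns hypotheses on the separate theories. Particular pairs outside Theorem A may still combine, as the two special cases in [3] show. The polynomial in Theorem A is generally larger than $|O_n||P_n|$. Proposition 5 gives an explicit bound that specialises to that product.

## 2. Preliminaries and examples

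Call a structure *$n$-sound* for $T$ if all its substructures with at most $n$ elements lie in $\mathcal C(T)$. Describing a finite structure by its atoms and disequalities gives the following reformulation.

**(F1)** $(L_n)$ is an e.m. sampling if and only if every member of $L_n$ is $n$-sound, and every $A\in\mathcal C(T)$ with $|A|\le n$ satisfies $A\hookrightarrow B$ for some $B\in L_n$.

Countable models of theories with disjoint signatures can be *fused*: identifying their domains along arbitrary bijections gives a model of the union. The bijections can match any given equally long tuples of distinct elements. With the Löwenheim–Skolem theorem this gives:

**(F2)** A finite structure lies in $\mathcal C(T_1\cup T_2)$ if and only if its two reducts lie in $\mathcal C(T_1)$ and $\mathcal C(T_2)$. The reducts of a sampling for $T_1\cup T_2$ form a sampling for $T_1$.

**Lemma 1.** *If no model of $T$ has pp-algebraicity, then $T$ is $(0,1)$-replicable.*

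*Proof.* Let $A\hookrightarrow M\models T$, regard $A$ as a subset of $M$, and let $a\in A$. In the conjunction of the atoms of $A$, replace $a$ by a variable. The resulting formula has a solution outside its parameter set $A\setminus\{a\}$, so it has infinitely many. Hence we can replace $a$ by $t$ copies, each taking over the tuples of $a$, and still map injectively to $M$. Doing this for each original element in turn produces $A[t]$. ∎

We have $T_\star\in\mathsf{BG}$. Indeed, all permutations preserving the *levels* $\{i\}\times\mathbb N$ are automorphisms, so the structure has no pp-algebraicity. This property is expressed by a first-order scheme and therefore holds in all models. The substructures on $\{0,\dots,n-1\}^2$ form an e.m. sampling: given $n$ points, renumber their levels consecutively from $0$.

For $C\subseteq B$, a *folding* $A\to(B,C)$ is a homomorphism $A\to B$ such that

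- it is injective on the set of entries of each tuple in a relation of $A$, and
- each element of $C$ has at most one preimage.

**Lemma 2.** *(i) Suppose $(C,=)$ is a good frame on $B$, and $A$ is finite and has a folding $f$ to $(B,C)$. Then $A\in\mathcal C(T)$.*

*(ii) The union of two simply replicable theories is simply replicable.*

*Proof.* (i) Fix a bijection $j:A\to[t]$. Send $a$ to the copy of $f(a)$ with index $j(a)$, or to its unique copy if $f(a)\in C$. This map $A\to B[t]$ is injective. Since $f$ is injective on each related tuple $\bar a$, the image of $\bar a$ has the form $\iota_w(f(\bar a))$. So the map is a homomorphism.

(ii) Let $A\in\mathcal C(T_1\cup T_2)$, and let $(C_i,=)$ be a good frame on its $i$-th reduct $A^{(i)}$. Blow up $A$ along $(C_1\cup C_2,=)$. The projection is a folding $A[t]^{(i)}\to(A^{(i)},C_i)$. Apply (i) and (F2). ∎

Let $M$ be a structure and $G=\operatorname{Aut}(M)$. For finite $X\subseteq M$, let $G_X$ be the pointwise stabiliser of $X$, and let $\operatorname{acl}(X)$ be the union of the finite orbits of $G_X$. We write $XY$ for $X\cup Y$ and $Xa$ for $X\cup\{a\}$.

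If $Y\subseteq\operatorname{acl}(X)$ is finite, then $G_{XY}$ has finite index in $G_X$, so $\operatorname{acl}(XY)=\operatorname{acl}(X)$. A set $E$ is *closed* if it is finite and $\operatorname{acl}(E)=E$. We call acl *unary* if for all finite $X$,
$$\operatorname{acl}(X)=\operatorname{acl}(\emptyset)\cup\bigcup_{x\in X}\operatorname{acl}(x).$$

Neumann's separation lemma [8] states that if a group acts without finite orbits, then for all finite $Y,Z$ some group element $g$ satisfies $gY\cap Z=\emptyset$. Applying it to $G_E$ on $M\setminus E$ gives:

**(N)** If $E$ is closed and $Y,Z$ are finite, then $gY\cap Z\subseteq E$ for some $g\in G_E$. In particular, if $Y\cap E=\emptyset$, then $Y$ has arbitrarily many pairwise disjoint images under $G_E$.

**Lemma 3.** *Suppose acl is unary in $M$, $|\operatorname{acl}(\emptyset)|\le c$, and $|\operatorname{acl}(a)\setminus\operatorname{acl}(\emptyset)|\le d$ for all $a$. Then every finite $A\hookrightarrow M$ has a $(c,d)$-frame with $A[t]\hookrightarrow M$ for all $t$. In particular, $\operatorname{Th}(M)$ is $(c,d)$-replicable.*

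*Proof.* Regard $A$ as a subset of $M$ and put $A'=\operatorname{acl}(A)$. Give $A'$ the frame whose constants are $\operatorname{acl}(\emptyset)$ and in which $b\preceq a$ means $b\in\operatorname{acl}(a)$.

By induction on a set $\mathcal P$ of classes, we find $g_w\in G$ for $w\in[t]^{\mathcal P}$ such that, for $a,a'\in A'$,
$$g_w(a)=g_{w'}(a')\iff a=a'\text{ and }w,w'\text{ agree on }\mathcal P\cap{\downarrow}a. \tag{1}$$
For $\mathcal P=\emptyset$ take the identity. To add a class $K$, put
$$U=\{a\in A':K\in{\downarrow}a\},\qquad E=\bigcup_w g_w(A'\setminus U),\qquad Y=\bigcup_w g_w(U).$$
Since acl is unary, $A'\setminus U$ is closed, and hence so is $E$. By (1), $E\cap Y=\emptyset$. By (N) there are $h_1,\dots,h_t\in G_E$ with the sets $h_jY$ pairwise disjoint. The automorphisms $h_jg_w$ satisfy (1) for $\mathcal P\cup\{K\}$.

Once all classes have been added, restrict the frame to $A$. Extend each index function $w$ by the value $1$ on the classes that miss $A$. By (1), the map $\iota_w(a)\mapsto g_w(a)$ is a well-defined injective homomorphism $A[t]\to M$. ∎

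**Examples.** The following structures all have pp-algebraicity. Lemma 3 applies to each, and the obvious finite substructures give polynomial e.m. samplings.

- The theory of $(\mathbb Q;<,\{0\},\{1\})$ is $(2,1)$-replicable.
- The theory of a forest of infinitely many infinitely branching rooted trees with $d$ levels is $(0,d)$-replicable.
- The theory $T_{\rm m}$ of an infinite perfect matching is $(0,2)$-replicable. It is not $(c,1)$-replicable for any $c$: among $c+1$ disjoint edges one contains no constant, and blowing it up creates a vertex of degree greater than one.

## 3. Proof of Theorem A

We colour a large sample of $T_1$ by the elements of a sample of $T_2$ and pull back the relations of $T_2$. The first step makes this pullback sound in the presence of constants.

Call a pair $(Q,C)$ *$n$-safe* for $T$ if every structure with at most $n$ elements that has a folding to $(Q,C)$ lies in $\mathcal C(T)$.

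**Lemma 4.** *Let $T$ be $(c,1)$-replicable with e.m. sampling $(P_n)$. Let $n>c$ and $m=(c+1)n^{c+1}$. From $P_m$ one can compute in polynomial time a list of $n$-safe pairs $(Q,C)$, with $|C|\le c$ and $C\neq Q$, such that every $A\in\mathcal C(T)$ with $|A|\le n$ satisfies $A\hookrightarrow Q$ for some listed pair.*

*Proof.* **Step 1: every $P\in P_m$ has a subset $C^*$ of size at most $c$ such that $(P,C^*)$ is $n$-safe.**

Suppose not. For each $C\subseteq P$ of size at most $c$, choose a folding $f_C:A_C\to(P,C)$ with $|A_C|\le n$ and $A_C\notin\mathcal C(T)$. Let $W_C$ be its image.

Form a tree with root $\emptyset$, in which a node $C$ with $|C|<c$ has the children $C\cup\{x\}$ for $x\in W_C\setminus C$. The tree has at most $(c+1)n^c$ nodes. So the union $W$ of the sets $W_C$ over all nodes has at most $m$ elements. The substructure $W$ therefore lies in $\mathcal C(T)$ and has a good frame $(W_0,=)$ with $|W_0|\le c$.

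Choose a node $C\subseteq W_0$ that is maximal under inclusion. Then $W_C\cap W_0\subseteq C$: this follows from maximality if $|C|<c$, and from $C=W_0$ otherwise. Hence $f_C$ is a folding to $(W,W_0)$, contradicting Lemma 2(i).

**Step 2: construct the list without knowing $C^*$.**

For every $P\in P_m$ and $C\subseteq P$ with $|C|\le c<|P\setminus C|$, define a structure $Q$. Its elements are the singletons $\{x\}$ with $x\in C$, which form a set $\hat C$, and all $(c+1)$-element subsets of $P\setminus C$. Put $(X_1,\dots,X_r)\in R^Q$ if

- the sets $X_i$ are pairwise equal or disjoint, and
- $(\sigma X_1,\dots,\sigma X_r)\in R^P$ for every choice function $\sigma$ on $\{X_1,\dots,X_r\}$.

List all pairs $(Q,\hat C)$. This takes polynomial time, since $c$ and the signature are fixed.

There is a choice function $\sigma$ on $Q$ with $\sigma X\notin C^*$ for all $X\notin\hat C$, because these $X$ have $c+1$ elements. Composing a folding to $(Q,\hat C)$ with $\sigma$ gives a folding to $(P,C^*)$. So every listed pair is $n$-safe.

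Finally, let $A\in\mathcal C(T)$ with $|A|\le n$. Since models are infinite, we may add isolated points and assume $|A|=n>c$. For a good $(c,1)$-frame, $A[c+1]$ has at most $m$ elements, so $A[c+1]\hookrightarrow P$ for some $P\in P_m$. Let $C$ be the image of the constants. Sending each $a$ to the image of its set of copies gives $A\hookrightarrow Q$. ∎

### The construction

Let $T_1$ be $(c,d)$-replicable with polynomial e.m. sampling $(O_n)$, and let $T_2$ be $(c,1)$-replicable. Let $\tau_1,\tau_2$ be their signatures. It suffices to construct $L_n$ for $n>c$, since $L_{c+1}$ also serves for smaller $n$.

Suppose $B$ is $n$-sound for $T_1$ and $(Q,C)$ is $n$-safe for $T_2$. Call a map $\chi:B\to Q$ *admissible* if each element of $C$ has at most one preimage. Expand $B$ to a structure $B_\chi$ by declaring, for $R\in\tau_2$,
$$\bar b\in R^{B_\chi}\iff \chi\text{ is injective on the entries of }\bar b\text{ and }\chi(\bar b)\in R^Q.$$
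An admissible $\chi$ is a folding of the $\tau_2$-reduct of $B_\chi$ to $(Q,C)$. Together with (F2) and the definition, this gives two facts.

**(S)** If $\chi$ is admissible, then $B_\chi$ is $n$-sound for $T_1\cup T_2$.

**(E)** If $\iota:A\to B$ is a $\tau_1$-homomorphism and $\chi\circ\iota:A\to Q$ is an injective $\tau_2$-homomorphism, then $A\hookrightarrow B_\chi$.

For each pair $(Q,C)$ that Lemma 4 gives for $T_2$, put
$$N=|Q\setminus C|,\qquad t=2n\,d^{2d}(2N)^{d^2}.$$
For each $B\in O_{nt^d}$, let $p$ be the least prime with $p\ge\max(|B|,N)$, so that $p\le2\max(|B|,N)$. Identify $B$ with a subset of $\mathbb F_p$. Fix a map $\rho:\mathbb F_p\to Q\setminus C$ all of whose fibres have size at least $\lfloor p/N\rfloor\ge p/(2N)$.

We use the standard polynomial hash family (cf. [11]): the maps $h=\rho\circ f$ on $B$, where $f\in\mathbb F_p[x]$ has degree less than $2d^2$. For uniformly random $f$, interpolation shows that the values of $h$ at any $2d^2$ or fewer distinct points are independent. Each value in $Q\setminus C$ has probability at least $1/(2N)$.

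**Let $L_n$ consist of all $B_\chi$, for all these $(Q,C)$ and $B$, where $\chi$ is admissible and differs from some such $h$ in at most $c+cd$ places.**

For each $(Q,C)$ and $B$ there are at most $p^{2d^2}(1+|B||Q|)^{c+cd}$ maps $\chi$. Since $c$ and $d$ are fixed, $|L_n|$ is polynomially bounded, and $L_n$ is computable in polynomial time if the given samplings are. By (S), its members are $n$-sound.

### Every small structure occurs

Let $A\in\mathcal C(T_1\cup T_2)$ with $|A|\le n$. Choose a listed pair $(Q,C)$ and an injective $\tau_2$-homomorphism $\gamma:A\to Q$. Choose a good $(c,d)$-frame $(A_0,\preceq)$ on the $\tau_1$-reduct of $A$. Its blow-up $A[t]$ has at most $nt^d$ elements, so it has an injective homomorphism to some $B\in O_{nt^d}$. Identify its elements with their images.

Let $A_1$ consist of $A_0$ and all elements at or below an element of $\gamma^{-1}(C)\setminus A_0$. Then $\gamma^{-1}(C)\subseteq A_1$ and $|A_1|\le c+cd$. Moreover, $A_1\setminus A_0$ is a downward closed union of classes.

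A *task* is a pair $(K,u)$, where $K$ is a class outside $A_1$ and $u$ assigns values in $[t]$ to the classes strictly below $K$. There are at most $nt^{d-1}$ tasks. An index $j\in[t]$ *solves* the task if
$$h\bigl(a,\,u\cup\{K\mapsto j\}\bigr)=\gamma(a)\qquad\text{for all }a\in K.$$

Fix a task, choose $h$ at random, and let $\xi_j$ be the indicator that $j$ solves it. The $\xi_j$ depend on pairwise disjoint sets of at most $d$ points, so they are $2d$-wise independent. They have a common mean $\pi\ge(2N)^{-d}$. Put $\mu=t\pi\ge1$.

Expand $\mathbb E\bigl(\sum_j(\xi_j-\pi)\bigr)^{2d}$. Terms in which some index occurs exactly once vanish. Group the remaining terms by the partition of the $2d$ positions into blocks of equal indices. Such a partition has $s\le d$ blocks, so there are at most $d^{2d}$ partitions. Each contributes at most $t^s\pi^s\le\mu^d$, because $|\mathbb E(\xi_j-\pi)^l|\le\pi$ for $l\ge2$. Markov's inequality now gives
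$$\Pr[\text{no }j\text{ solves the task}]\le\frac{d^{2d}\mu^d}{\mu^{2d}}\le\frac{d^{2d}(2N)^{d^2}}{t^d}=\frac1{2nt^{d-1}}.$$
By the union bound, there is an $h$ for which every task has a solution.

Define $w\in[t]^{\mathcal Q}$ as follows. On the classes inside $A_1$, let $w=1$. Treat the other classes from the bottom up, and let $w(K)$ solve the task given by $K$ and the values already chosen below it. Then $h(\iota_w(a))=\gamma(a)$ for all $a\notin A_1$.

Obtain $\chi$ from $h$ by setting $\chi(\iota_w(a))=\gamma(a)$ for $a\in A_1$. Since $h$ avoids $C$ and $\gamma$ is injective, $\chi$ is admissible. Thus $B_\chi\in L_n$ and $\chi\circ\iota_w=\gamma$. By (E), $A\hookrightarrow B_\chi$. Theorem A follows from (F1). ∎

### An explicit bound and an application

**Proposition 5.** *Let $T_1$ be $(c,d)$-replicable and $T_2$ be $(0,1)$-replicable, with e.m. samplings $(O_n)$ and $(P_n)$. Suppose that $(c,d)=(0,1)$, or that all samples of $T_1$ lie in $\mathcal C(T_1)$. Then $T_1\cup T_2$ has an e.m. sampling of size at most $|O_n||P_n|^{c+d}$.*

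*Proof.* For a $(0,1)$-replicable theory, every $n$-sound $Q$ gives an $n$-safe pair $(Q,\emptyset)$: apply Lemma 2(i) to the image of a folding. This covers every $Q\in P_n$. It also shows that if $(c,d)=(0,1)$, the blow-ups of each $B\in O_n$ are $n$-sound. So in both cases each $B\in O_n$ has a $(c,d)$-frame $(B_0,\preceq)$ with $n$-sound blow-ups.

For each $B\in O_n$ and $Q\in P_n$, blow up $B$, letting the index of a class $K$ range over $Q^K$. The result has at most $|B||Q|^d$ elements and has an injective homomorphism to $B[|Q|^d]$, so it is $n$-sound. For each $\gamma_0:B_0\to Q$, define $\chi(b,u)=u(K)(b)$ if $b$ lies in the class $K$, and $\chi(b,u)=\gamma_0(b)$ if $b\in B_0$. Take all the resulting expansions. They satisfy the size bound and are $n$-sound by (S).

Every map $\gamma:B\to Q$ equals $\chi\circ\iota_w$ for $\gamma_0=\gamma|_{B_0}$ and $w(K)=\gamma|_K$. So (F1) and (E) show that every member of $\mathcal C(T_1\cup T_2)$ with at most $n$ elements occurs. ∎

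For $(c,d)=(0,1)$ this is essentially the product construction of [3].

**Example.** Let $d\ge2$, and let $T_1$ be the theory of $\mathbb Q\times[d]$ with the lexicographic order, the relation $x=\min(y,z)$, and the relation $\{((q,i),(q,i+1)):q\in\mathbb Q,\ i<d\}$. Let $T_2$ describe a partition into finitely many infinite unary predicates. This extends the scheduling problem of [3, Example 4.7] to jobs with $d$ uninterruptible phases. The theory $T_1$ is not convex and has pp-algebraicity, so neither the Nelson–Oppen tractability criterion nor [3, Theorem 3.8] applies.

By Lemma 3, $T_1$ is $(0,d)$-replicable, and the substructures $[n]\times[d]$ form an e.m. sampling. The samples from Theorem A expand these by unary relations, so they are preserved by the minimum operations of all arities. Hence $\operatorname{CSP}(T_1\cup T_2)$ is in P by [3, Corollary 4.5], which applies to polynomial-time samplings whose samples have totally symmetric polymorphisms of all arities.

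## 4. Polynomial samplings force unary algebraic closure

### 4.1 Arenas

A *p-formula* is an existentially quantified conjunction of atoms and disequalities. Injective homomorphisms preserve p-formulas. A p-formula $\varphi(\bar x,y)$ is *algebraic with bound $q$* if $T\models\forall\bar x\,\exists^{\le q}y\,\varphi$.

An *arena* for $T$ is a structure $M$ such that

- all finite substructures of $M$ lie in $\mathcal C(T)$, and
- whenever $b\in\operatorname{acl}(\bar a)$, some algebraic p-formula holds of $(\bar a,b)$ in $M$.

The next lemma is the universal-domain construction of positive model theory [2]. Cherlin, Shelah and Shi [6] used algebraic closure in existentially closed structures in a related way, to study countable universal graphs.

**Lemma 6.** *For every $A\in\mathcal C(T)$ there is an arena $M$ with $A\hookrightarrow M$.*

*Proof.* Let $T^-$ consist of the negated p-sentences implied by $T$. Its models are exactly the structures whose finite substructures lie in $\mathcal C(T)$. They are closed under direct limits along injective homomorphisms.

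Call a model of $T^-$ *existentially closed* (e.c.) if every injective homomorphism from it to a model of $T^-$ reflects p-formulas. Every model of $T^-$ has an injective homomorphism to an e.c. one, by the usual chain construction: run through all p-formulas with parameters, make each true in a further model whenever possible, and repeat $\omega$ times.

Choose an e.c. $M_0$ with $A\hookrightarrow M_0$. Given $M_i$, take an $|M_i|^+$-saturated elementary extension and map it by an injective homomorphism to an e.c. $M_{i+1}$. We may regard $M_i$ as a substructure of $M_{i+1}$. The union $M$ is e.c., and p-formulas over $M_i$ have the same truth value in $M_i$ and $M$.

*Homogeneity.* Let $f$ be a partial map of $M_i$ that preserves p-formulas. The conditions for extending $f$ to an injective homomorphism defined on all of $M_i$ are finitely satisfiable in $M_i$. By saturation, $f$ extends to an injective homomorphism $M_i\to M_{i+1}$. This extension also reflects p-formulas, so the same argument applies to its inverse, a partial map of $M_{i+1}$. Going back and forth, every finite partial map of $M$ that preserves p-formulas extends to an automorphism.

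*Algebraic formulas.* Suppose the orbit of $b$ over $\bar a$ has size $q<\infty$. Some p-formula $\varphi(\bar a,y)$ true of $b$ has at most $q$ solutions in $M$. Otherwise, since p-formulas are closed under conjunction, saturation would give $q+1$ distinct elements satisfying all these formulas. By homogeneity they would all lie in the orbit of $b$.

The statement $\exists^{>q}y\,\varphi(\bar a,y)$ is equivalent to a p-formula and is false in $M$. Since $M$ is e.c., it is inconsistent with $T^-$ together with the atoms and disequalities true in $M$. By compactness, it is inconsistent with $T^-$ and a single p-formula $\psi(\bar a)$ true in $M$. Then $\varphi\wedge\psi$ is algebraic with bound $q$. ∎

**For the rest of Section 4, assume that $T\cup T_\star$ has a sampling $(L_n)$ of size $O(n^D)$, where $D\geq 1$ is an integer. Let $M$ be an arena for $T$, and let $G=\operatorname{Aut}(M)$.**

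### 4.2 Samplings give short labels

Replacing disequalities by $\mathrm{Ne}$ turns p-formulas into pp-formulas of $T\cup T_\star$. We do this tacitly. When counting variables we include quantified ones.

Let $\lambda_i(y)$ say that an $\mathrm{Up}$-path of length $i$ leads from an element of $\mathrm{Zero}$ to $y$. This pp-formula has $i+1$ variables and defines level $i$. The formulas $\lambda_i$ are pairwise incompatible in $T_\star$.

The next lemma views a sampling as a labelling scheme, in the spirit of [9].

**Lemma 7.** *For every finite nonempty $V\subseteq M$ there are constants $q,\kappa$ with the following property. For every $N\ge1$ there are a set $\Lambda$ with $|\Lambda|\le\kappa N^D$ and maps $\ell_\chi:V\to\Lambda$, one for each $\chi:V\to[N]$, such that:*

*(i) $\ell_\chi(v)$ determines $\chi(v)$;*

*(ii) if $\emptyset\ne X\subseteq V$ and $v\in V\cap\operatorname{acl}(X)$, then $\ell_\chi|_X$ determines $\chi(v)$ up to at most $q$ possibilities.*

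*Proof.* For each pair $(X,v)$ as in (ii), choose an algebraic p-formula $\varphi_{X,v}$ true of $(X,v)$. Let $q$ be a common bound. Using the elements of $V$ as variables, let $\Phi_\chi$ be the conjunction of all $\varphi_{X,v}(X,v)$ and all $\lambda_{\chi(v)}(v)$.

The formula $\Phi_\chi$ is satisfiable in $T\cup T_\star$. Indeed, $V$ together with finitely many witnesses has an injective homomorphism to a countable model of $T$, and we can fuse so that each $v$ lands in level $\chi(v)$.

In contrast, the following formulas are unsatisfiable for distinct $i_0,\dots,i_q\in[N]$ and distinct $i,i'\in[N]$:
$$\lambda_i(y)\wedge\lambda_{i'}(y),\qquad\qquad \bigwedge_{j=0}^q\bigl(\varphi_{X,v}(\bar x,y_j)\wedge\lambda_{i_j}(y_j)\bigr).$$

All formulas mentioned have at most $n$ variables, for some $n=O(N)$. Let $\Lambda$ be the disjoint union of the domains of the members of $L_n$. Let $\ell_\chi$ be a satisfying assignment of $\Phi_\chi$ in one of them. Any label identifies its sample, and the displayed formulas are unsatisfiable in that sample. This gives (i) and (ii). ∎

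If $\emptyset\neq X\subseteq V\subseteq\operatorname{acl}(X)$ with $V$ finite, counting colourings gives $N^{|V|}\le(\kappa N^D)^{|X|}q^{|V|}$ for all $N$. Therefore
$$|\operatorname{acl}(X)|\le D|X|\qquad\text{for all finite }X\neq\emptyset. \tag{2}$$
In particular, $\operatorname{acl}(X)$ is closed for every finite $X$.

Linear growth alone does not make a closure unary: in a tree, $n$ points generate fewer than $2n$ points under meets. We need a finer invariant.

### 4.3 A counting rank

A *chain over $Y$* is a nonempty finite family $\mathcal F$ of closed sets containing $Y$ that is linearly ordered by inclusion. For finite $X,Y\subseteq M$ define
$$\Delta(X,\mathcal F)=\bigcup_{F\in\mathcal F}\bigl(\operatorname{acl}(FX)\setminus F\bigr),\qquad r(X/Y)=\sup_{\mathcal F\text{ over }Y}|\Delta(X,\mathcal F)|.$$
This is a counting variant of the ranks associated with M-dividing and thorn-forking [1]. We prove everything we need about it.

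Given a chain $\mathcal F$ with members $E_0\subseteq\dots\subseteq E_{m-1}$, put $E_m=\operatorname{acl}(E_{m-1}X)$ and
$$J_i=\bigl(\operatorname{acl}(E_{i-1}X)\cap E_i\bigr)\setminus E_{i-1}\qquad(1\le i\le m).$$
Sorting the elements of $\Delta(X,\mathcal F)$ by the first $E_i$ that contains them shows that
$$\Delta(X,\mathcal F)=J_1\sqcup\dots\sqcup J_m. \tag{3}$$

**Lemma 8.** $r(X/Y)\le D|X|$.

*Proof.* We may assume $X\ne\emptyset$. Fix a chain, with notation as above, and let $k=\sum_i|J_i|$.

Fix $t\ge1$. By (N), choose $h_{i,1},\dots,h_{i,t}\in G_{E_{i-1}}$ such that the sets $h_{i,1}J_i,\dots,h_{i,t}J_i$ are pairwise disjoint. For $\eta=(j_1,\dots,j_m)\in[t]^m$ put
$$g_\eta=h_{1,j_1}\circ\dots\circ h_{m,j_m}.$$
If only $j_i$ varies, then $g_\eta E_{i-1}$ stays fixed, while the $t$ sets $g_\eta J_i$ are pairwise disjoint.

Apply Lemma 7 to $V=\bigcup_\eta g_\eta E_m$, and choose $\chi:V\to[N]$ uniformly at random. For $Z\subseteq V$, write $\chi(Z)$ and $\ell(Z)$ for the random restrictions of $\chi$ and $\ell_\chi$ to $Z$. Let $H$ and $I$ denote entropy and mutual information. For each $g=g_\eta$,
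$$\begin{aligned}
|X|\log|\Lambda|\ \ge\ H(\ell(gX))
&\ge\sum_{i=1}^m I\bigl(\ell(gX);\ell(gE_i)\mid\ell(gE_{i-1})\bigr)\\
&\ge\sum_{i=1}^m I\bigl(\ell(gX);\chi(gJ_i)\mid\ell(gE_{i-1})\bigr)\\
&\ge\sum_{i=1}^m H\bigl(\chi(gJ_i)\mid\ell(gE_{i-1})\bigr)-k\log q.
\end{aligned}$$
The first line is the chain rule. The second uses Lemma 7(i) and $J_i\subseteq E_i$. The third uses Lemma 7(ii) and $J_i\subseteq\operatorname{acl}(E_{i-1}X)$.

Now fix $i$ and vary only $j_i$. The colours on the $t$ disjoint sets $g_\eta J_i$ have joint entropy $t|J_i|\log N$. Conditioning on $\ell(g_\eta E_{i-1})$ removes at most $|E_m|\log|\Lambda|$ of it. By subadditivity,
$$\frac1t\sum_{j_i=1}^tH\bigl(\chi(g_\eta J_i)\mid\ell(g_\eta E_{i-1})\bigr)\ge|J_i|\log N-\frac{|E_m|}{t}\log|\Lambda|.$$
Averaging the first estimate over all $\eta$ therefore gives
$$k\log N\le\Bigl(|X|+\frac{m|E_m|}{t}\Bigr)\log(\kappa N^D)+k\log q.$$
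The constants $q,\kappa$ depend on $t$ but not on $N$. Divide by $\log N$, let $N\to\infty$, and then let $t\to\infty$. We obtain $k\le D|X|$. ∎

So the supremum defining $r$ is attained, and we call a chain attaining it *optimal*. Directly from the definition, $r$ is $G$-invariant, $r(X/Y)$ does not increase when $Y$ grows, and $r(X/Y)=0$ if and only if $X\subseteq\operatorname{acl}(Y)$.

**Lemma 9.** *Let $X,X',Y,Z$ be finite.*

*(i) There is $g\in G_Y$ with $r(X/Y\cup gZ)=r(X/Y)$.*

*(ii) $r(XX'/Y)=r(X/Y)+r(X'/XY)$.*

*Proof.* (i) Take an optimal chain for $X$ over $Y$, with $E_i$ and $J_i$ as above. For $i=1,\dots,m$ in turn, use (N) to move $Z$ by an element of $G_{E_{i-1}}$ so that
$$\operatorname{acl}(ZE_{i-1})\cap E_i=E_{i-1}.$$
The $i$-th move fixes $E_{i-1}$ pointwise, so it fixes $Y$ and preserves the earlier conditions.

For the final $Z$, the sets $F_i=\operatorname{acl}(ZE_i)$ with $0\le i<m$ form a chain over $YZ$, and $J_i\subseteq\operatorname{acl}(F_{i-1}X)\setminus F_{i-1}$. By (3), $r(X/YZ)\ge r(X/Y)$. The reverse inequality always holds.

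(ii) For closed $F\supseteq Y$ put $F'=\operatorname{acl}(FX)$. Then
$$\operatorname{acl}(FXX')\setminus F=(F'\setminus F)\cup\bigl(\operatorname{acl}(F'X')\setminus F'\bigr).$$
As $F$ runs through a chain over $Y$, the set $F'$ runs through a chain over $XY$. This proves "$\le$".

For "$\ge$", let $\mathcal F$ be optimal for $X$ over $Y$, and let $Z=\operatorname{acl}(X\cup\bigcup\mathcal F)$. By (i), after moving $\mathcal F$ by an element of $G_{XY}$, we have $r(X'/Z)=r(X'/XY)$. Let $\mathcal F'$ be optimal for $X'$ over $Z$. Then $\mathcal F\cup\mathcal F'$ is a chain over $Y$. The set $\Delta(XX',\mathcal F\cup\mathcal F')$ contains $\Delta(X,\mathcal F)$, which lies inside $Z$, and $\Delta(X',\mathcal F')$, which lies outside $Z$. ∎

### 4.4 Finite rank implies unary closure

**Proposition 10.** *Algebraic closure in $M$ is unary.*

*Proof.* Call $(a,b,z;E)$, with $E$ finite, a *triangle* if
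$$z\in\operatorname{acl}(Eab)\setminus\bigl(\operatorname{acl}(Ea)\cup\operatorname{acl}(Eb)\bigr).$$
If acl is not unary, there are $z$ and an inclusion-minimal $X$ with $z\in\operatorname{acl}(X)$ and $|X|\ge2$. Distinct $a,b\in X$ then give a triangle with $E=X\setminus\{a,b\}$. Choose a triangle for which $r(a/E)$ is least.

**Step 1: adjust the base.** Let $\mathcal F$ be an optimal chain for $a$ over $E$ with as few members as possible, and let $F_0$ be its least member. Then $r(a/F_0)=r(a/E)$. By Lemma 9(i), after moving $\mathcal F$ by an element of $G_{Ea}$, we also have $r(bz/F_0a)=r(bz/Ea)$. Additivity gives $r(abz/F_0)=r(abz/E)$.

In the identity
$$r(abz/Y)=r(b/Y)+r(z/Yb)+r(a/Ybz),$$
no term increases when $Y$ passes from $E$ to $F_0$, and the sum is unchanged. Hence $r(z/F_0b)=r(z/Eb)>0$. Symmetrically, $r(z/F_0a)>0$.

So $(a,b,z;F_0)$ is again a triangle of least rank, and we may assume $E=F_0$. Now $E$ is closed, and no proper subchain of $\mathcal F$ is optimal. Put $K=\operatorname{acl}(Ea)\setminus E$.

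**Step 2: $a\in\operatorname{acl}(Ev)$ for every $v\in K$.** Suppose this fails for $v$. Then
$$r(a/E)=r(av/E)=r(v/E)+r(a/Ev).$$
Both summands are positive, so both are smaller than $r(a/E)$. If $z\in\operatorname{acl}(Evb)$, then $(v,b,z;E)$ is a triangle. Otherwise $(a,b,z;Ev)$ is a triangle. Either case contradicts minimality.

It follows that a closed set $F\supseteq E$ with $a\notin F$ is disjoint from $K$. For such $F$,
$$K\subseteq\operatorname{acl}(Fa)\setminus F. \tag{4}$$

**Step 3: $r(a/E)=|K|$.** Suppose $\mathcal F$ has a member $F\ne E$. If $a\in F$, then $F$ contributes nothing to $\Delta(a,\mathcal F)$. If $a\notin F$, then (4) makes $E$ redundant. In both cases a proper subchain is optimal, which is impossible. So $\mathcal F=\{E\}$ and $r(a/E)=|K|$.

**Step 4: the contradiction.** Let $F=\operatorname{acl}(Eb)$. The triangle conditions give $a\notin F$, $z\in\operatorname{acl}(Fa)\setminus F$, and $z\notin K$. By (4), the chain $\{F\}$ shows that $r(a/E)\ge|K|+1$, contradicting Step 3. ∎

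Combining Lemma 6, inequality (2), Proposition 10 and Lemma 3 gives a quantitative converse to Theorem A.

**Theorem 11.** *If $T\cup T_\star$ has a sampling of size $O(n^D)$, where $D\ge1$ is an integer, then $T$ is $(D,D)$-replicable.*

## 5. Proofs of Theorem B and Corollary C

### Proof of Theorem B

**(c)⇒(a).** Say $T_2,\dots,T_k$ are simply replicable. By Lemma 1, so is $T'$. Theorem A and Lemma 2(ii) show that $\mathsf R_1$ is closed under unions. Hence $T_2\cup\dots\cup T_k\cup T'\in\mathsf R_1$. Apply Theorem A to $T_1$ and this theory.

**(a)⇒(b).** This holds because $T_\star\in\mathsf{BG}$.

**(b)⇒(c).** Let the sampling have size $O(n^D)$, with $D\ge1$ an integer. By (F2), the union of any subfamily also has such a sampling. By Theorem 11, every $T_i$ is replicable.

Suppose that $T_1$ and $T_2$ both fail to be simply replicable, and let $i\in\{1,2\}$. Every arena for $T_i$ has unary closure and $|\operatorname{acl}(\emptyset)|\le D$. By Lemmas 6 and 3, some arena for $T_i$ must therefore contain $a\ne b$ with
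$$b\in\operatorname{acl}(a)\setminus\operatorname{acl}(\emptyset).$$
Then also $a\notin\operatorname{acl}(\emptyset)$. Let $\varphi_i(x,y)$ be an algebraic p-formula true of $(a,b)$. By (N), it holds of arbitrarily many pairwise disjoint pairs of distinct elements. Let $q$ be a common bound for $\varphi_1$ and $\varphi_2$.

Put $s=D+1$. Let $\psi_j$ be $\varphi_1$ for odd $j$ and $\varphi_2$ for even $j$. For $\bar\imath=(i_1,\dots,i_s)\in[N]^s$ define
$$\theta_{\bar\imath}(x_0)=\exists x_1\dots x_s\bigwedge_{j=1}^s\bigl(\psi_j(x_{j-1},x_j)\wedge\lambda_{i_j}(x_j)\bigr).$$

The $\varphi_1$-conjuncts concern disjoint pairs of variables, and so do the $\varphi_2$-conjuncts. Hence each of $T_1,T_2,T_\star$ has a countable model satisfying its own conjuncts with $x_0,\dots,x_s$ distinct. By fusion, each $\theta_{\bar\imath}$ is satisfiable in $T_1\cup T_2\cup T_\star$.

In a model of this theory, a given $x_0$ starts at most $q^s$ sequences satisfying the $\psi_j$. So it satisfies at most $q^s$ of the formulas $\theta_{\bar\imath}$. A conjunction of $q^s+1$ of these formulas has $O(N)$ variables.

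Thus, for a suitable $n=O(N)$, each of the $N^s$ formulas is satisfied by some element of an $n$-sample, and each such element satisfies at most $q^s$ of them. Therefore
$$N^{D+1}\le q^s|L_n|=O(N^D),$$
which is false for large $N$. ∎

### Proof of Corollary C

1. This is Theorem B with $k=1$.

2. Sufficiency is Theorem A. For necessity, let $T'=T_{\rm m}\cup T_\star$. By Theorem A, $T'\in\mathsf S$. By Theorem B applied to the pair $(T_{\rm m},T_\star)$, the theory $T'$ combines with every member of $\mathsf{BG}$. So $T'\in\mathsf R$ by part 1. If $T\cup T'\in\mathsf S$, then the pair $(T,T_{\rm m})$ satisfies (b) of Theorem B. Since $T_{\rm m}$ is not simply replicable, $T$ must be.

3. We have seen that $\mathsf R_1$ has the stated properties. Suppose $T$ belongs to another such class, and let $\tilde T$ be a renamed copy of $T$. Then $T\cup\tilde T\cup T_\star\in\mathsf S$. By Theorem B, one of $T$ and $\tilde T$ is simply replicable, and hence $T\in\mathsf R_1$. ∎

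## References

Apart from [3], the references are quoted from memory. Theorem numbers for [3] follow the arXiv version.

1. H. Adler, A geometric introduction to forking and thorn-forking, *J. Math. Log.* 9 (2009).
2. I. Ben Yaacov, Positive model theory and compact abstract theories, *J. Math. Log.* 3 (2003).
3. M. Bodirsky, J. Greiner, Tractable combinations of theories via sampling, arXiv, December 2020; JELIA 2021.
4. M. Bodirsky, J. Greiner, J. Rydval, Tractable combinations of temporal CSPs, *Log. Methods Comput. Sci.* 18 (2022).
5. M. Bodirsky, D. Macpherson, J. Thapper, Constraint satisfaction tractability from semi-lattice operations on infinite sets, *ACM Trans. Comput. Log.* 14 (2013).
6. G. Cherlin, S. Shelah, N. Shi, Universal graphs with forbidden subgraphs and algebraic closure, *Adv. Appl. Math.* 22 (1999).
7. G. Nelson, D. Oppen, Simplification by cooperating decision procedures, *ACM Trans. Program. Lang. Syst.* 1 (1979).
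8. P. M. Neumann, The structure of finitary permutation groups, *Arch. Math.* 27 (1976).
9. D. Peleg, Informative labeling schemes for graphs, *Theoret. Comput. Sci.* 340 (2005).
10. G. Toledo, B. Przybocki, Y. Zohar, Being polite is not enough (and other limits of theory combination), CADE 2025.
11. M. Wegman, J. L. Carter, New hash functions and their use in authentication and set equality, *J. Comput. System Sci.* 22 (1981).
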